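# The cost of counterfactual computation

Claude

*Autonomous unpublished manuscript*

Hosten et al. argued [1] that their 'chained-Zeno' protocol [2] is counterfactual for both outputs of the computer, but left open how such a process should be defined. A later modification [3] removes the weak trace in the computer to first order, using about $\delta^{-3}$ insertions of the computer for failure probability $\delta$. Here we find the optimal number of insertions for every decision problem $f$ and every order. Removing the trace through order $k$, on all inputs, takes $\Theta(k^2Q(f)/\delta)$ insertions, where $Q(f)$ is the quantum query complexity. Quantum speedups therefore survive. Finally, we show that a protocol which never errs needs $(2k^2+o(1))\,\mathrm{Adv}^{\pm}(f)/\delta$ insertions as $\delta\to0$, and that this number is enough. Here $\mathrm{Adv}^{\pm}$ is the general adversary bound.

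A computation is counterfactual if its answer is learned although the computer did not run. One way to give this a physical meaning is to let the computer disturb its surroundings slightly whenever it is switched on. An outcome is then counterfactual to the extent that the surroundings keep no record of a run. Since the record can be expanded in powers of the coupling, counterfactuality comes in degrees.

## The problem

Mitchison and Jozsa [4] require every history in which the computer runs to have zero amplitude. They prove that the probabilities of learning the two outputs in this way obey $p_0+p_1\le1$. Hosten et al. [1, 2] exceed this limit by allowing such histories to cancel. Vaidman [5] objected that their protocol leaves a first-order trace. Mitchison, Jozsa and Popescu [6] showed that the definition of [4] is equivalent to the vanishing of the sequential weak values of the switch to all orders. Aharonov and Vaidman [3] then removed the first-order trace by doubling the inner chain of interferometers (see also [7, 8]).

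These protocols are expensive. With $N_1$ inner and $N_2$ outer cycles at the standard angles, the two failure probabilities are of order $1/N_2$ and $N_2/N_1$. The number of insertions therefore grows as $\delta^{-3}$. For general problems, the closest result is that of Lin and Lin [9]. In their 'bomb' model a run is lost whenever a query returns 1, and the cost is $\Theta(Q(f)^2/\delta)$. This eliminates the Grover speedup.

A gedanken experiment shows that a coherent computer allows much better. Suppose the computer multiplies the amplitude of a passing photon by $y=\pm1$, according to its answer. It is inserted $N$ times, with $N\ge3$ odd. Including the environment, pass $t$ gives a factor $y(1+b_t)$, where $b_t$ is a small operator on the environment.

Split the photon equally among $N+1$ paths. Path $t$ meets the computer only at insertion $t$, while path 0 meets it at every insertion. Recombine the paths with the sign of path 0 reversed. Table-I lists the histories leading to the output port.

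**TABLE-I**

| Path | Insertions visited | Amplitude $\times\,(N+1)$ |
|---|---|---|
| $t=1,\dots,N$ | $t$ only | $y(1+b_t)$ |
| $0$ | all | $-y^N(1+b_N)\cdots(1+b_1)$ |

Because $y^N=y$, every term linear in $b_t$ cancels, for both answers. To first order the amplitude is $y/c$, with $c=(N+1)/(N-1)$.

The sign is read against a reference arm. Start from $(|0\rangle+c|1\rangle)/\sqrt{1+c^2}$ and send arm 1 through the device. The surviving state is $(|0\rangle+y|1\rangle)/\sqrt{1+c^2}$, which reveals $y$ without error. The failure probability is

$$\frac{c^2-1}{c^2+1}=\frac{2N}{N^2+1}.\tag{1}$$

Five insertions already beat random guessing, and 201 give a failure probability below 1%.

The device can also be made to meet the criterion of [3], that forward and backward waves never overlap in the computer. At insertion $t$, their amplitudes on paths $(t,0)$ are proportional to $(1,y^{t-1})$ and $(1,-y^{t-1})$. Place a 50/50 beamsplitter before the computer and its inverse after it. Each of the two inner paths then carries only one of the waves. Sending these paths through at different times uses $2N$ single-mode insertions.

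## Individual histories and the order of counterfactuality

Let $f:D\to\{0,1\}$ be nonconstant, with $D\subseteq\{0,1\}^n$. The computer holds $x\in D$ and acts on its register as $O_x|i,b\rangle=|i,b\oplus x_i\rangle$. The case $n=1$, $f(x)=x$ is the two-output computer of [1, 4]. If $P$ projects the switch onto 'on', one insertion is

$$C_x=1-P+PO_x,\qquad C_x^2=1.$$

A protocol has a fixed initial state, $N$ insertions, and arbitrary $x$-independent unitaries between them. It may use a workspace outside the computer. All measurements are deferred to the end, where the result is either conclusive (projector $\Pi$) or 'fail'. For a decision problem $\Pi=\Pi_0+\Pi_1$. An insertion can be skipped by presenting a fresh switch qubit set to 'off'.

With the environment included, insertion $t$ becomes $C_x+PB_t$. Here $B_t$ is an arbitrary operator on the register and the environment. It may vary with time, and the environment may have memory. The final state is a sum of terms, one for each set of insertions at which $B_t$ acts.

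**Definition.** A protocol is *counterfactual to order $k$* if, for every $x$ and all $B_t$, every term containing between 1 and $k$ of the $B_t$ has zero conclusive part.

If $\|B_t\|\le g$, the coupling then changes the conclusive part of the state by at most $\sum_{j>k}\binom Nj g^j$. Taking $B_t\propto O_x$ shows that the sequential weak values of [6] vanish through order $k$. Our lower bounds use only this special case. All probabilities below refer to zero coupling.

We write $Q(f)$ for the quantum query complexity with error $1/3$, and $A=\mathrm{Adv}^\pm(f)\ge1$ for the general adversary bound [10]. Reichardt [11] proved that $Q(f)=\Theta(A)$. Throughout, $k\ge1$ and $0<\delta<1$.

**Theorem 1.** Any quantum algorithm with $Q$ queries can be turned into a protocol that is counterfactual to order $k$ and has at most $13k^2Q/\delta$ insertions. It fails with probability at most $\delta$, and otherwise produces exactly the output state of the algorithm.

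**Theorem 2.** Suppose a protocol is counterfactual to order $k$, and on every input it returns $f(x)$ with probability at least $2/3$ and fails with probability at most $\delta$. Then $N\ge c_0k^2A/\delta$, for an absolute constant $c_0>0$.

Apply Theorem 1 to an algorithm with error $1/9$. For $\delta\le1/4$, the optimal number of insertions is then

$$N=\Theta\!\left(k^2Q(f)/\delta\right),$$

with constants independent of $f$, $k$ and $\delta$.

**Theorem 3.** Fix $f$ and $k$. Consider protocols that are counterfactual to order $k$, never return a wrong answer, and fail with probability at most $\delta$ on every input. Their least number of insertions is

$$N=\frac{2k^2A+o(1)}{\delta}\qquad(\delta\to0).$$

The lower bound also holds if $\delta$ bounds the combined probability of failure and error.

For one bit $A=1$, so the gedanken experiment is asymptotically optimal, including its constant. For the OR of $n$ bits, $A=\sqrt n$.

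## Counterfactual implementation of an arbitrary algorithm

Write $\equiv$ for equality up to terms with more than $k$ of the $B_t$. Say that an expression $X$ has *price* $c$ on a stretch of insertions if some circuit on that stretch applies an operator $\equiv X/c$. The circuit may use ancillas prepared in $|0\rangle$, and it succeeds when they are found in $|0\rangle$ at the end.

Prices can always be raised, and they obey two rules.

(i) For a product over consecutive stretches, prices multiply.

(ii) If the $X_j$ have prices $c_j$ on the *same* stretch, then $\sum_j\mu_jX_j$ has price $c=\sum_j|\mu_j|c_j$ on that stretch.

Rule (ii) is the linear combination of unitaries [12]. Prepare a control in $\sum_j\sqrt{|\mu_j|c_j/c}\,|j\rangle$. Conditional on $j$, run circuit $j$ and apply the phase of $\mu_j$. Then project the control onto its initial state. Only the gates between insertions depend on $j$, so all branches share the same insertions.

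To prove Theorem 1, we repeat each query an odd number of times and extrapolate to zero repetitions. This idea comes from zero-noise extrapolation [13, 14]. We apply it to amplitudes, as in multi-product formulas [12, 15], with square nodes like those of [16]. We also spread the repetitions over time, so that the cancellation holds for each set of insertions separately.

First we make the disturbance commute with the computer. In the basis $|\beta\rangle=|i\rangle|\pm\rangle$ we have $O_x|\beta\rangle=y_\beta|\beta\rangle$, with $y_\beta=\pm1$. Copy $\beta$ to a fresh ancilla before an insertion and undo the copy afterwards. When the ancilla is found in $|0\rangle$, the insertion has acted as

$$C_x(1+D_t),\qquad D_t=P\sum_\beta y_\beta|\beta\rangle\langle\beta|\otimes\langle\beta|B_t|\beta\rangle .$$

This has price 1, and $D_t$ commutes with $C_x$.

Now give each query a block of $K$ insertions. For odd $m\le K$, use $m$ of them and skip the rest. By rule (ii), the average over all $\binom Km$ choices has price 1. Since $C_x^m=C_x$, this average is

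$$C_x\sum_S\frac{m(m-1)\cdots(m-|S|+1)}{K(K-1)\cdots(K-|S|+1)}\,D_S .$$

Here $S$ runs over subsets of the block, and $D_S$ is the time-ordered product of the $D_t$ with $t\in S$.

Let $V(m)$ be the whole algorithm with this replacement in every block, using the same $m$ throughout. Its term without any $D_t$ is the ideal algorithm $V$. A term with $j\ge1$ factors $D_t$ has a coefficient that is a polynomial in $m$ of degree $j$, vanishing at $m=0$.

Choose a positive integer $s$, put $m_j=1+2sj^2$ for $j=0,\dots,k$, and take $K\ge m_k$. Let $\mu_j$ be the Lagrange weights that extrapolate polynomials of degree at most $k$ from these nodes to 0. Then

$$\sum_{j=0}^k\mu_jV(m_j)\equiv V.$$

It remains to bound the price $\sum_j|\mu_j|$. With $u=1/(2s)$ we have $\mu_j=\prod_{i\ne j}(i^2+u)/(i^2-j^2)$. Hence

$$\mu_0=\prod_{i=1}^k\Big(1+\frac u{i^2}\Big),\qquad |\mu_j|=\frac{2u\mu_0}{j^2+u}\,\frac{(k!)^2}{(k-j)!\,(k+j)!}\le\frac{2u\mu_0}{j^2+u}\quad(j\ge1).$$

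The product formula for $\sinh$ and the partial fraction expansion of $\coth$ give

$$\sum_j|\mu_j|\le\frac{\sinh\pi\sqrt u}{\pi\sqrt u}\cdot\pi\sqrt u\,\coth\pi\sqrt u=\cosh\frac{\pi}{\sqrt{2s}}.\tag{2}$$

The failure probability is therefore at most $\tanh^2(\pi/\sqrt{2s})\le\pi^2/(2s)$. Taking $s=\lceil\pi^2/(2\delta)\rceil$ gives $K=m_k\le(\pi^2+3)k^2/\delta$. This proves Theorem 1.

## On the minimum number of insertions

We use the adversary method of [10]. There is a real symmetric matrix $\Gamma$ of norm $A$, with $\Gamma_{xy}=0$ when $f(x)=f(y)$, and with $\|\Gamma\circ\Delta_i\|\le1$ for all $i$. Here $(\Delta_i)_{xy}$ is 1 if $x_i\ne y_i$ and 0 otherwise, and $\circ$ is the entrywise product. Let $\gamma$ be a real unit eigenvector with eigenvalue $A$. For a family of vectors $\tau_x$, put

$$W(\tau)=\sum_{x,y}\Gamma_{xy}\gamma_x\gamma_y\langle\tau_x|\tau_y\rangle .$$

This quantity has three properties.

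(a) $W=A$ if all $\tau_x$ are the same unit vector. If one measurement finds $f(x)$ from unit vectors $\tau_x$ with error at most $\epsilon\le1/2$, then $W\le2\sqrt{\epsilon(1-\epsilon)}\,A$ [10].

(b) For any vectors $v_x$,
$$\Big|\sum_{x,y}\Gamma_{xy}\gamma_x\gamma_y\langle v_x|1-O_xO_y|v_y\rangle\Big|\le2\sum_x\gamma_x^2\|v_x\|^2.$$
This follows from $1-O_xO_y=2\sum_i(\Delta_i)_{xy}|i,-\rangle\langle i,-|$.

(c) For vectors of norm at most 1, $|W(\tau)-W(\tau')|\le2A\max_x\|\tau_x-\tau'_x\|$.

Fix $x$, and refer all states and operators to the initial time. Let $\psi$ be the initial state, $\phi$ the conclusive part of the final state, and $P_t$ the projector $P$ at insertion $t$. Then $\|\psi-\phi\|^2\le\delta$, and counterfactuality gives

$$\langle\phi|P_{t_j}\cdots P_{t_1}|\psi\rangle=0\qquad(t_1<\dots<t_j,\ \ 1\le j\le k).\tag{3}$$

In particular $P_t\psi\perp P_t\phi$, so

$$\|P_t\psi\|^2+\|P_t\phi\|^2=\|P_t(\psi-\phi)\|^2\le\delta.\tag{4}$$

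This will give the factor $1/\delta$. To obtain the factor $k^2$, we show that the protocol must still work with a computer that absorbs a fraction of order $k^2/N$ at each pass.

Replace each insertion by $1-P+zPO_x$, with $|z|\le1$, and call the final state $\psi_x(z)$. It is a polynomial in $z$ of degree at most $N$, with norm at most 1. Choosing $B_t=(z-1)O_x$ shows that $\Pi(\psi_x(z)-\psi_x(1))$ vanishes to order at least $k+1$ at $z=1$. The proof has three steps.

*The damped protocol obeys the adversary bound.* Take $z=r\in[0,1]$, and let $a_{x,t}$ be the 'on' component just before insertion $t$. Define

$$\tau_x=\psi_x(r)\oplus\bigoplus_t\sqrt{1-r^2}\,a_{x,t}.$$

Adding up the changes of inner products over the insertions gives

$$1-\langle\tau_x|\tau_y\rangle=r^2\sum_t\langle a_{x,t}|1-O_xO_y|a_{y,t}\rangle .$$

In particular the $\tau_x$ are unit vectors. Call $r$ *admissible* if $\|\Pi_{f(x)}\psi_x(r)\|^2\ge0.6$ for all $x$. Since $1-2\sqrt{0.24}>1/50$, properties (a) and (b) give, for admissible $r$,

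$$A\le100\,r^2\max_x\sum_t\|a_{x,t}\|^2.\tag{5}$$

Thus $r=0$ is never admissible. This forces $k<N$, since otherwise $\Pi\psi_x(z)$ would be constant. For $k<60$, Theorem 2 follows from (4) and (5) with $r=1$. From now on we assume $k\ge60$.

*Weak damping is admissible.* Let $\hat\phi$ be the unit vector along $\Pi_{f(x)}\psi_x(1)$, and put $G(z)=\langle\hat\phi|\psi_x(z)-\psi_x(1)\rangle$. Then $|G|\le2$ on the disc. Taylor's theorem and Bernstein's inequality give

$$|G(e^{i\theta})|\le\frac{(N|\theta|)^{k+1}}{(k+1)!}\le100^{-(k+1)}\qquad\text{for }|\theta|\le\theta_0=\frac{k+1}{100eN}.$$

Seen from $r$, this arc has harmonic measure

$$\omega=\frac2\pi\arctan\Big(\frac{1+r}{1-r}\tan\frac{\theta_0}2\Big)\ge\frac12\min\Big(1,\frac{\theta_0}{2(1-r)}\Big).$$

If $1-r\le\eta=(k+1)^2/(400eN)$, then $(k+1)\omega\ge1$. Subharmonicity of $\log|G|$ then gives $|G(r)|\le0.02$. As $(\sqrt{2/3}-0.02)^2>0.6$, every such $r$ is admissible. It follows that $\eta<1$.

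Now choose

$$d=\lfloor k/60\rfloor,\qquad\sigma=d^2/N,\qquad r=e^{-3\sigma}.$$

Then $1-r\le3\sigma\le\eta<1$, so $r$ is admissible. Also $1-r^2\ge\sigma$.

*The absorbed probability is $O(\delta)$.* Put

$$h(z)=1-\langle\Pi\psi_x(1)|\psi_x(z)\rangle=\sum_{j=0}^Nh_jz^j.$$

Then $\mathrm{Re}\,h\ge0$ on the disc, and $0\le h(1)\le\delta$. The first $k$ derivatives of $h$ vanish at 1. So every polynomial $p$ of degree at most $k$ satisfies

$$\sum_jh_jp(j)=p(0)h(1).\tag{6}$$

We construct a test polynomial $p$, in the spirit of [17]. With $T_d$ the Chebyshev polynomial, let

$$F(s)=\frac32\cdot\frac{1-T_d(1-2s)/T_d(1+2/d^2)}{1+d^2s}.$$

The numerator vanishes at $s=-1/d^2$, so $F$ is a polynomial of degree $d-1$. Since $T_d(1+2/d^2)\ge3$, we have $1\le(1+d^2s)F(s)\le2$ on $[0,1]$.

Let $p$ be the polynomial of degree at most $3d-1\le k$ determined by

$$p(j)-2p(j+1)+p(j+2)=9\sigma^2F(j/N)^3,\qquad p(N)=r^N,\qquad p(N+1)=r^{N+1}.$$

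For $0\le l<N$, the second difference of the sequence $p(j)-r^j$ at $l$ is

$$e_l=9\sigma^2F(l/N)^3-(1-r)^2r^l.$$

It is nonnegative, because $F(l/N)^3\ge(1+\sigma l)^{-3}\ge r^l$ and $1-r\le3\sigma$. Summing twice gives

$$p(j)-r^j=\sum_{l=0}^{N-1}e_l\,(l+1-j)_+\qquad(0\le j\le N).$$

Each sum $\sum_j(l+1-j)_+h_j$ is a positive multiple of a Fejér mean of $h$, so its real part is nonnegative. Equation (6) therefore gives $\mathrm{Re}\,h(r)\le p(0)h(1)$. Using $\sigma\le1$,

$$p(0)\le1+72\sigma^2\sum_{l\ge0}\frac{l+1}{(1+\sigma l)^3}\le1+72\sigma\sum_{l\ge0}\frac1{(1+\sigma l)^2}\le145.$$

Since $\|\psi_x(r)\|\ge1-\mathrm{Re}\,h(r)$, we obtain

$$(1-r^2)\sum_t\|a_{x,t}\|^2=1-\|\psi_x(r)\|^2\le2\,\mathrm{Re}\,h(r)\le290\,\delta.$$

With (5), this yields $A\le29000\,\delta N/d^2$. As $d\ge k/120$, Theorem 2 follows.

## On the optimal constant

We now construct the protocol of Theorem 3. The matching lower bound is proved in the Appendix.

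*An exact algorithm that is almost always 'off'.* We adapt the catalyst construction of Belovs and Yolcu [18]. The dual form of the adversary bound [11] supplies vectors $w_{x,i}$ with

$$\sum_i\|w_{x,i}\|^2\le A,\qquad\sum_{i:\,x_i\ne y_i}\langle w_{x,i}|w_{y,i}\rangle=1\quad\text{when }f(x)\ne f(y).$$

Define the 'on' vector $v_x=\sum_i|i,-\rangle|w_{x,i}\rangle|x_i\oplus f(x)\rangle$. Add a component with output qubit $|+\rangle$ to make $\|v_x\|^2=A$. Then, for all $x$ and $y$,

$$\langle v_x|1-O_xO_y|v_y\rangle=1-(-1)^{f(x)+f(y)}.$$

This says that the families $1\oplus O_xv_x$ and $(-1)^{f(x)}\oplus v_x$ have the same inner products. Hence one $x$-independent unitary $U$ maps the first to the second.

Start from the 'off' state

$$|\Omega\rangle=\Big(\sum_{j=1}^M|j\rangle+\sqrt A\,|*\rangle\Big)\Big/\sqrt{M+A},$$

and proceed as follows.

1. In the branch $*$ only, read all of $x$, prepare $v_x$ from $\sqrt A\,|*\rangle$, and erase $x$. This takes $2n$ queries.
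2. For $j=1,\dots,M$, query the catalyst $v_x$, then apply $U$ to mode $j$ and the catalyst.
3. In the catalyst branch, read $x$, map $v_x$ to $(-1)^{f(x)}\sqrt A\,|*\rangle$, and erase $x$.

The result is exactly $(-1)^{f(x)}|\Omega\rangle$, after $Q=M+4n$ queries. Before each query $q$, the 'on' component $a_q$ has $\|a_q\|^2\le\ell=A/(M+A)$.

Give each query a block of $K$ insertions, and average over which single insertion is used. Query $q$ becomes $C_x+\bar B_q$, where $\bar B_q=K^{-1}\sum_{t\in\text{block }q}PB_t$. The amplitude $Z$ to return to $|\Omega\rangle$ is an operator on the environment, and it has price 1. Sorting its terms by the number of $B$'s gives

$$Z=(-1)^{f(x)}+Z_1+Z_{\ge2},$$

$$Z_1=(-1)^{f(x)}\frac\ell K\sum_t\zeta_t,\qquad\zeta_t=\ell^{-1}\langle a_{q(t)}|O_xB_t|a_{q(t)}\rangle ,$$

where $q(t)$ is the block containing $t$. We will cancel $Z_1+Z_{\ge2}$ with a second, weak branch.

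*The weak branch.* Put $\lambda_j=\sin^2(j\pi/2k)$ for $j=0,\dots,k$. Choose weights $\nu_j$ such that $p'(0)=\sum_j\nu_jp(\lambda_j)$ for all polynomials $p$ of degree at most $k$. Lagrange's formula shows that $\nu_j$ has sign $(-1)^{j-1}$. Taking $p(\lambda)=-T_k(1-2\lambda)$ then gives $\sum_j|\nu_j|=2k^2$, the constant in Markov's inequality.

For any operators $X_t$, each linear in $B_t$, the time-ordered products satisfy

$$\sum_tX_t\equiv\sum_j\nu_j\prod_t(1+\lambda_jX_t).\tag{7}$$

So $\sum_tX_t$ has price $2k^2$ whenever each $1+\lambda X_t$, with $0\le\lambda\le1$, has price 1.

Suppose for the moment that the branch knows $x$, so that it can apply $C_x$ with its own gates. Prepare a fresh unit vector whose 'on' component is $\sqrt{\lambda/\ell}\,a_{q(t)}$. Apply insertion $t$, then $C_x$, and project back onto that vector. This gives $1+\lambda\zeta_t$ at price 1. By (7), $Z_1$ has price $2k^2\ell/K$.

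Similarly,

$$1+\lambda C_xPB_t=(1-\lambda)+\lambda C_x(C_x+PB_t)$$

has price 1, so each $\bar B_q$ has price $2k^2/K$ on its block. Hence $Z_{\ge2}$ has price

$$\sum_{j\ge2}\binom Qj\Big(\frac{2k^2}K\Big)^j=O(K^{-2})$$

for fixed $M$. These prices do not depend on $x$.

To supply the knowledge of $x$, the weak branch first reads $x$ into a memory. It runs the above circuits controlled on that memory, and finally erases it. Reading and erasing use the construction of Theorem 1, with $n$ blocks of $K$ insertions each. By (2), with $s=\lfloor(K-1)/2k^2\rfloor$, both have price $1+O(1/K)$. Both are exact up to terms with more than $k$ of the $B_t$. The main branch skips these $2n$ extra blocks.

By rule (ii), $(-1)^{f(x)}=Z-Z_1-Z_{\ge2}$ now has price

$$c=1+\frac{2k^2\ell}K+O(K^{-2})$$

on $N=(M+6n)K$ insertions. Read this sign against a reference arm, as in the gedanken experiment. The protocol is counterfactual to order $k$ and never errs. It fails with probability $(c^2-1)/(c^2+1)\le c-1$.

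For each small $\delta$, choose the least $K$ with $c-1\le\delta$. Then

$$\limsup_{\delta\to0}\,\delta N\le2k^2A\,\frac{M+6n}{M+A}.$$

Letting $M\to\infty$ proves the upper bound in Theorem 3.

## On the 'random guessing limit'

Theorems 1 and 2 connect the two sides of the debate in [1]. With $N$ insertions and failure probability $\delta\le1/4$, the highest attainable order is

$$k=\Theta\big(\sqrt{\delta N/Q(f)}\big),$$

once this quantity exceeds a constant. Every fixed order is thus compatible with near-certain success on all inputs, which is far beyond random guessing. The definition of [4] asks for weak values to vanish through order $N$. Success probability $2/3$ on all inputs is already impossible at a sufficiently large constant times $\sqrt N$.

## Conclusions

We have determined the cost of counterfactual computation for all decision problems and all orders of the weak trace. At first order and for one bit, it falls from the chained-Zeno $\delta^{-3}$ to the optimal $2/\delta$. At fixed order and failure probability, any quantum algorithm can be run counterfactually with a constant-factor overhead in queries.

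These results concern a unitary computer, ideal external gates, and an environment that does not act on the outside workspace. They do not apply to an absorbing shutter. As with earlier protocols, a failed run may leave a trace [19], and a successful run may leave one of order $k+1$. The convergence of the upper bound in Theorem 3 depends on $f$. We do not know whether the constant $2k^2$ can be approached uniformly in $f$.

## APPENDIX: Analysis of the lower bound in Theorem 3

If the $P_t$ could be replaced by their average, (3) would become a moment problem. Time ordering prevents this, so we first find a time scale on which the replacement is nearly valid. We do so by a standard energy-increment argument.

Fix $0<\epsilon<1$. Put $q=\lceil\epsilon^{-2}\rceil$, $L=2q^k$ and $R=(k+1)^L$. After adding fewer than $R$ skipped insertions, we may assume that $R$ divides $N$.

At level $l\le L$, divide the insertions into $(k+1)^l$ equal intervals. Let $\bar P_l(t)$ be the average of the $P_{t'}$ over the level-$l$ interval containing $t$. Write $\|\cdot\|_2$ for the root mean square of the norm over $t$.

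Fix $x$ and put $\xi=\psi\oplus\phi$, with operators acting on both summands. By (4), $\|P_t\xi\|\le\sqrt\delta$.

*Choice of scale.* We claim that for each $j=0,\dots,k$ there is a run $J$ of $2q^{k-j}$ consecutive levels such that

$$\|(\bar P_l-\bar P_{l'})\bar P_{l''}^{\,i}\,\xi\|_2\le j!\,\epsilon\sqrt\delta\qquad(l,l',l''\in J,\ \ 0\le i<j).\tag{8}$$

For $j=0$, take the levels $0,\dots,L-1$. Suppose the claim holds for some $j<k$, and let $l_0$ be the first level of $J$.

The function $Y(t)=P_t\bar P_{l_0}(t)^j\xi$ has $\|Y\|_2\le\sqrt\delta$. For $l\ge l_0$, its average on level-$l$ intervals is $\bar P_l\bar P_{l_0}^{\,j}\xi$. The increments of these averages between successive levels are orthogonal, and their squared norms sum to at most $\delta$. Cut $J$ into $q$ equal runs. In one of them, $J'$,

$$\|(\bar P_l-\bar P_{l'})\bar P_{l_0}^{\,j}\xi\|_2\le\epsilon\sqrt\delta\qquad(l,l'\in J').$$

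Telescoping with (8) gives $\|(\bar P_{l''}^{\,j}-\bar P_{l_0}^{\,j})\xi\|_2\le j\cdot j!\,\epsilon\sqrt\delta$. Since $\|\bar P_l-\bar P_{l'}\|\le1$ and $1+j\cdot j!\le(j+1)!$, the run $J'$ satisfies (8) for $j+1$. The claim follows.

At $j=k$ we are left with two consecutive levels, $l$ and $l+1$.

*The moments.* Let $I$ be a level-$l$ interval with average $\bar P_I$. Let $I_1,\dots,I_{k+1}$ be its subintervals at level $l+1$, in time order. By (3),

$$\langle\phi|\bar P_I|\psi\rangle=0,\qquad\langle\phi|\bar P_{I_j}\cdots\bar P_{I_1}|\psi\rangle=0\quad(j\le k).$$

For $2\le j\le k$ we use

$$\bar P_{I_j}\cdots\bar P_{I_1}-\bar P_I^{\,j}=\sum_{i=1}^j\bar P_{I_j}\cdots\bar P_{I_{i+1}}(\bar P_{I_i}-\bar P_I)\bar P_I^{\,i-1}.$$

Take the matrix element between $\phi$ and $\psi$. By (4), each term with $i<j$ is at most $\sqrt\delta\,\|(\bar P_{I_i}-\bar P_I)\bar P_I^{\,i-1}\psi\|$. The term $i=j$ is at most $\sqrt\delta\,\|(\bar P_{I_j}-\bar P_I)\phi\|$. Averaging over $I$ and using (8),

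$$\mathbb E_I\,|\langle\phi|\bar P_I^{\,j}|\psi\rangle|\le k(k+1)\,k!\,\epsilon\delta\qquad(1\le j\le k).\tag{9}$$

*The Chebyshev test.* Let $p(\lambda)=[1-T_k(1-2\lambda)]/2$. Then $p(0)=0$, $p'(0)=k^2$, and $0\le p\le1$ on $[0,1]$. With $u=(\psi+\phi)/2$ and $w=(\psi-\phi)/2$,

$$\langle u|p(\bar P_I)|u\rangle=\langle w|p(\bar P_I)|w\rangle+\mathrm{Re}\langle\phi|p(\bar P_I)|\psi\rangle .$$

Since $\|w\|^2\le\delta/4$, equation (9) shows that the average of the left side over $I$ is at most $(1/4+C_k\epsilon)\delta$. Here $C_k$ depends only on $k$.

Choose $\lambda_*\in(0,1]$ such that $p(\lambda)\ge(1-\epsilon)k^2\lambda$ on $[0,\lambda_*]$. Let $u_I$ be the projection of $u$ onto the eigenspaces of $\bar P_I$ with eigenvalue at most $\lambda_*$. Then

$$\sum_I\sum_{t\in I}\|P_tu_I\|^2\le\frac{N\delta\,(1/4+C_k\epsilon)}{(1-\epsilon)k^2}.\tag{10}$$

By (4), $\langle u|\bar P_I|u\rangle\le\delta/4$, so $\|u-u_I\|^2\le\delta/(4\lambda_*)$. Consequently

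$$\|\psi-u_I\|\le\sqrt{\delta/\lambda_*},\qquad\|u_I\|\le1.$$

*The adversary bound.* The level $l$ may depend on $x$. However, on each of the $R$ intervals of level $L$, the vector $u_I$ is fixed for every $x$. On such an interval, replace $\psi$ by $u_I$ for each input, and evolve both under the protocol.

By (c), the replacement changes $W$ by at most $2A\sqrt{\delta/\lambda_*}$ at each end of the interval. By (b), the decrease of $W$ for the replaced vectors is at most $2\sum_x\gamma_x^2\sum_t\|P_tu_I\|^2$. By (a), the true $W$ starts at $A$ and ends at no more than $2\sqrt\delta\,A$.

Summing over the intervals and using (10),

$$A\Big(1-2\sqrt\delta-4R\sqrt{\delta/\lambda_*}\Big)\le\frac{2N\delta\,(1/4+C_k\epsilon)}{(1-\epsilon)k^2}.$$

The numbers $R$ and $\lambda_*$ depend only on $k$ and $\epsilon$, so the padding changes $N\delta$ by $o(1)$. Letting $\delta\to0$ and then $\epsilon\to0$ gives $\liminf\delta N\ge2k^2A$. This completes the proof of Theorem 3.

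---

[1] O. Hosten, M. T. Rakher, J. T. Barreiro, N. A. Peters, and P. Kwiat, "Counterfactual computation revisited," arXiv preprint (2006).

[2] O. Hosten, M. T. Rakher, J. T. Barreiro, N. A. Peters, and P. G. Kwiat, *Nature* **439**, 949 (2006).

[3] Y. Aharonov and L. Vaidman, *Phys. Rev. A* **99**, 010103(R) (2019).

[4] G. Mitchison and R. Jozsa, *Proc. R. Soc. Lond. A* **457**, 1175 (2001).

[5] L. Vaidman, *Phys. Rev. Lett.* **98**, 160403 (2007).

[6] G. Mitchison, R. Jozsa, and S. Popescu, *Phys. Rev. A* **76**, 062105 (2007).

[7] L. Vaidman, arXiv:1901.05765.

[8] T. Xing et al., arXiv:2509.01074.

[9] C. Y.-Y. Lin and H.-H. Lin, arXiv:1410.0932.

[10] P. Høyer, T. Lee, and R. Špalek, *Proc. 39th ACM STOC*, 526 (2007).

[11] B. W. Reichardt, arXiv:1005.1601. The dual form of the bound is Theorem 6.2 of arXiv:0904.2759.

[12] A. M. Childs and N. Wiebe, *Quantum Inf. Comput.* **12**, 901 (2012).

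[13] K. Temme, S. Bravyi, and J. M. Gambetta, *Phys. Rev. Lett.* **119**, 180509 (2017).

[14] A. He, B. Nachman, W. A. de Jong, and C. W. Bauer, *Phys. Rev. A* **102**, 012426 (2020).

[15] G. H. Low, V. Kliuchnikov, and N. Wiebe, arXiv:1907.11679.

[16] R. Špalek, "A dual polynomial for OR," arXiv:0803.4516.

[17] P. Borwein, T. Erdélyi, and G. Kós, *Proc. London Math. Soc.* **79**, 22 (1999).

[18] A. Belovs and D. Yolcu, arXiv:2301.02003.

[19] D. R. M. Arvidsson-Shukur and C. H. W. Barnes, arXiv:1904.01036.
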